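\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\GA}{{\mathcal A}}
\newcommand{\GB}{{\mathcal B}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\uu}{{\mathbf u}}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]

\title[Universality of the moduli space of plane branches]{Universality of Zariski's Moduli Space of Plane Branches}
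\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli spaces of plane branches are topologically universal. Given any action of a unipotent group $U$ on an affine variety $X$ and any $g\geq 1$, we construct a polynomial family of equisingular branches of genus $g$, parametrized by $X$, that identifies the orbit space $X/U$ with a subspace of Zariski's moduli space. As a consequence, the orbit space of any linear action of an algebraic group on a quasi-projective variety is the quotient of such a subspace by a free action of $\C^{*}$. The families are deformations of an invariant curve of a dicritical logarithmic foliation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a plane branch, that is, an irreducible germ of analytic curve at the origin of $\C^2$. Zariski \cite{Zariski} asked for a complete description of the space $\MM$ of analytic types in the equisingularity class of $\Gamma$. The question has two parts. One has to list the points of $\MM$, and one has to say how they fit together, since $\MM$ is a topological space which is in general not Hausdorff.

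The first part has been answered. Hefez and Hernandes \cite{HH} split the class into finitely many strata, according to the set $\Lambda_\Gamma$ of values of K\"ahler differentials, and gave normal forms on each stratum. Fortuny Ayuso and Rib\'on \cite{FR} compute $\Lambda_\Gamma$ one Puiseux coefficient at a time, and locate the coefficients at which it jumps.

This paper is about the second part. In the introduction of \cite{Zariski}, Zariski expressed the opinion, based on a few examples, that the structure of $\MM$ is too complex to allow a complete answer. We turn this opinion into a theorem. The next subsections contain the statements and an outline of the method.

\subsection{The moduli space}
An equisingularity class is given by the multiplicity $n$ and the Puiseux characteristic exponents $\beta_1<\dots<\beta_g$. The integer $g$ is its genus. We assume $n\geq 3$ and denote by $\mu$ the conductor of the semigroup of values. Each branch in the class is analytically conjugated to one with parametrization
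\begin{equation}
\label{equ:param}
 \Big(t^n,\ t^{\beta_1}+\sum_{\beta_1<i<\mu}a_it^i\Big).
\end{equation}

\begin{defi}
Let $\PP$ be the affine variety of parametrizations \eqref{equ:param} with characteristic exponents $\beta_1,\dots,\beta_g$. The \emph{moduli space} $\MM$ is the quotient of $\PP$ by analytic conjugacy.
\end{defi}

Varieties are complex and reduced, possibly reducible. Quotients carry the quotient of the classical topology, unless the Zariski topology is mentioned. An \emph{embedding} is a homeomorphism onto a subspace.

The study of $\MM$ goes back to Ebey \cite{Ebey}, Zariski, and Teissier \cite[Appendix]{Zariski}. The dimension of its generic part was computed by Delorme \cite{Delorme} for $g=1$ and by Genzmer \cite{Genzmer} in general. For branches of genus $1$, and more generally for semiquasihomogeneous singularities, the moduli problem can be cut into strata that admit geometric quotients \cite{LP,GP,GHP}. Like the normal forms of \cite{HH}, these constructions treat one stratum at a time. Our results concern the way in which the strata are glued.

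\subsection{Orbit spaces of unipotent groups}
Let $U$ be a unipotent algebraic group acting on an affine variety $X$, and let $X/U$ be the set of orbits.

\begin{defi}
An equisingularity class \emph{realizes} the action if there is a morphism $X\to\PP$, $z\mapsto\Gamma_z$, such that
\begin{itemize}
\item $\Gamma_z$ and $\Gamma_{z'}$ are analytically conjugated if and only if $Uz=Uz'$;
\item the resulting map $X/U\to\MM$ is an embedding, both for the classical and for the Zariski topologies.
\end{itemize}
\end{defi}

\begin{teo}
\label{teo:main}
Let $g\geq 1$. Every action of a unipotent group on an affine variety is realized by an equisingularity class of plane branches of genus $g$.
\end{teo}

The classes in question are not exceptional. Denote by
\[
 \nu=n/\gcd(n,\beta_1,\dots,\beta_{g-1})
\]
the multiplicity of the last approximate root, so that $\nu=1$ in genus $1$. Theorem \ref{teo:main} is a consequence of the next result. Both are proved in subsection \ref{subsec:proof_main}.

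\begin{teo}
\label{teo:range}
Fix an action of a unipotent group on an affine variety and a value of $\nu$. There is an integer $N$ such that, for any $N'>N$, the action is realized by all but finitely many of the classes with this value of $\nu$ and $N<\beta_1/n\leq\beta_g/n\leq N'$.
\end{teo}

\begin{example}
The affine line with $k$ origins is the orbit space of the additive group on the surface $xz=(y-1)\cdots(y-k)$, so it is a subspace of some $\MM$. The same holds for the space of conjugacy classes of unitriangular matrices of any size. Applying Theorem \ref{teo:main} to Nagata's counterexample to Hilbert's fourteenth problem \cite{Nagata}, we get a family of equisingular branches over an affine space whose polynomial analytic invariants do not form a finitely generated algebra.
\end{example}

Unipotent groups are the natural setting, as the following converse shows (see subsection \ref{subsec:converse}).

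\begin{teo}
\label{teo:converse}
Fix $g\geq 2$, and consider the classes of genus $g$ such that $\gcd(\beta_2-\beta_1,\dots,\beta_g-\beta_1)=1$. A topological space embeds in the moduli space of one of these classes if and only if it embeds in the orbit space of a unipotent group acting on an affine variety.
\end{teo}

\subsection{Arbitrary classification problems}
For $g\geq 2$ the points of $\MM$ are closed, so an action with a non-closed orbit cannot be realized. One extra parameter removes this restriction, together with any hypothesis on the group.

\begin{teo}
\label{teo:general}
Let $G$ be an algebraic group, $V$ a finite dimensional representation of $G$, and $Y\subset{\mathbb P}(V)$ a $G$-invariant locally closed subvariety. For any $g\geq 1$ there are an equisingularity class of genus $g$, a subspace $S$ of its moduli space, and a free continuous action of $\C^*$ on $S$, such that $S/\C^*$ is homeomorphic to $Y/G$.
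\end{teo}

The proof is given in subsection \ref{subsec:general}. The theorem applies to pairs of matrices up to simultaneous conjugacy, to tensors, to Lie algebra structures and to jets of singularities in any number of variables. Each of these problems, with all of its degenerations, is thus present in the moduli of branches with a single Puiseux pair.

\begin{rem}
The models for these statements are the universality theorems of Mn\"ev \cite{Mnev} and Vakil \cite{Vakil}. They concern the singularities of a moduli space. Here the object which is universal is the non-Hausdorff topology.
\end{rem}

\begin{rem}
We do not claim that the image of $X/U$ is locally closed, and the integer $N$ given by the proof is very large. We do not know whether the classes with bounded $\beta_1/n$ already realize every action, nor whether the factor $\C^*$ in Theorem \ref{teo:general} can be dropped when $g=1$.
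\end{rem}

\subsection{Step by step construction of the family}
Dicritical foliations account for the differential values of a branch \cite{CCS,FR}. We use one of them in a different way. We choose a branch $\Gamma$ of very large multiplicity which is invariant by a vector field of small order, equal to
\[
 y^m\Big(x\frac{\partial}{\partial x}+y\frac{\partial}{\partial y}\Big)
\]
up to terms of high degree. Then we deform only the last few coefficients of $\Gamma$. On these deformations, analytic conjugacy reduces to a linear action of a group $H$ of diffeomorphisms that preserve each line through the origin.

It remains to embed $X/U$ in the orbit space of $H$. The basic operation takes a polynomial family $\Psi(u,t)$ and produces a family $\widetilde\Psi(u,\eta)$ whose orbits accumulate, when $\eta\to0$, on $\Psi(u,t)$ for all values of $t$ at once. We say that the parameter $t$ has been eliminated. By eliminating the coordinates of $U$, we make a family constant along the orbits of one stratum of $X$, without spoiling it on the smaller strata.

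The main difficulty is to show that no unwanted limits are created. Some extra limits do appear: they are obtained by substituting a power series in $x,y$ for the parameter $t$. For this reason the whole induction is carried out with parameters that are power series.

\medskip

The paper is organized as follows. Section \ref{sec:basic} introduces the group $H$ and the notation. Section \ref{sec:elimination} is devoted to the elimination of one parameter, and section \ref{sec:construction} to the induction on the strata of $X$. In section \ref{sec:slice} we construct the foliation and find the orbit space of $H$ inside $\MM$. The main theorems are deduced in section \ref{sec:universality}.

\section{Basic concepts and notation}
\label{sec:basic}

\subsection{Radial diffeomorphisms}
Let $\OO=\C[[x,y]]$, with maximal ideal $\mm$. An integer $m\geq1$ is fixed until the end of section \ref{sec:construction}. We work in Macaulay's module of inverse systems.

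\begin{defi}
Let $\DD_j$ be the dual of the space of forms of degree $j$ in $x,y$, and $\DD=\bigoplus_{j\geq0}\DD_j$. We view $\DD$ as the space of linear functionals on $\OO$ that vanish on a power of $\mm$. It is an $\OO$-module by $(\phi s)(\psi)=s(\phi\psi)$. For a $\C$-algebra $A$, the space $\DD(A)=\DD\otimes A$ is a module over $A[[x,y]]$. We write $s=\sum s_j$ for the decomposition in homogeneous components, and $\DD_{\leq d}=\bigoplus_{j\leq d}\DD_j$.
\end{defi}

Multiplication by a non-zero form $f\in\C[x,y]$ maps $\DD_{j+\deg f}$ onto $\DD_j$. We fix a homogeneous $\C$-linear right inverse and denote it by $s\mapsto s/f$.

We use the auxiliary coordinates $p=x$ and $q=x+y$. Let $[a,b]$ be the basis of $\DD$ dual to the monomials $p^aq^b$. Thus $p^iq^j[a,b]=[a-i,b-j]$, where a symbol with a negative entry is zero.

\begin{defi}
Let $H(A)=1+y^mA[[x,y]]$ and $H=H(\C)$. Given $c\in A$, called the \emph{weight}, $v\in H(A)$ and $s\in\DD(A)$, we define
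\begin{equation}
\label{equ:action}
 v*s=\sum_j v^{c-j}s_j ,
\end{equation}
where the powers are given by the binomial series. We write $s\sim v*s$. The space $\DD$ with the operation of weight $c$ is denoted by $\DD^c$.
\end{defi}

Let $(\cdot)_i$ denote the homogeneous part of degree $i$ of a series. Since $(v^{c-j})_i\,s_j$ has degree $j-i$, we have
\begin{equation}
\label{equ:law}
 v'*(v*s)=\sum_{i,j}(v')^{c-j+i}(v^{c-j})_i\,s_j=\Big(v'\sum_i (v')^iv_i\Big)*s .
\end{equation}
The series in parentheses is $v'\cdot v(v'x,v'y)$. So, if we identify $v$ with the formal diffeomorphism $(vx,vy)$, then $H(A)$ is a group under composition, \eqref{equ:action} is a linear right action, and $\sim$ is an equivalence relation. We denote by $\check v$ the inverse of $v$ in this group.

\begin{rem}
\label{rem:action}
The following facts are immediate from \eqref{equ:action}.
\begin{itemize}
\item The action preserves the degree and the component of top degree.
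\item Multiplication by a form $f$ is an equivariant map $\DD^{c+\deg f}\to\DD^c$.
\item For $c\in\C$, the group $H$ acts on $\DD^c_{\leq d}$ through a connected algebraic group. Its Lie algebra consists of the operators $s\mapsto ay^m\sum_j(c-j)s_j$ with $a\in\OO$.
\end{itemize}
\end{rem}

\subsection{Families and thick points}
The weight will eventually depend on the multiplicity of the branch, which has to be chosen last. So we treat it as an indeterminate.

\begin{defi}
Let $\Bbbk=\C(c_0)$, where $c_0$ is an indeterminate, and let $c\in c_0+{\mathbb Z}$. A \emph{family of weight $c$} on an affine variety $Y$ is an element of $\DD^c(\Bbbk[Y])$, where $\Bbbk[Y]=\Bbbk\otimes\C[Y]$.
\end{defi}

For all but finitely many complex values of $c_0$, a family specializes to a morphism from $Y$ to some $\DD_{\leq d}$, and an equivalence between two families specializes too. \emph{All the assertions about evaluations and limits below are understood to hold for all but finitely many complex values of $c_0$.} The excluded values depend on the families, not on the points at which they are evaluated.

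Let $K=\C((\tau))$, with the absolute value $|a|=2^{-\ord_\tau a}$, and $\OO_K=K[[x,y]]$. For $z\in Y(K)$ and $z_0\in Y$, we write $z\to z_0$ if the coordinates of $z-z_0$ have absolute value less than $1$. We use the same notation in $\DD(K)$.

\begin{defi}
A \emph{thick point} of $Y$ is a point $\zz\in Y(\OO_K)$. Its \emph{center} $\zz(0)\in Y(K)$ is obtained by setting $x=y=0$. Consider a family $\Psi=\sum\psi_{ab}[a,b]$ of weight $c$ on $Y$, and $v\in H(K)$. We define
\[
 \Psi[\zz;v]=\sum_{a,b}v^{c-a-b}\,\psi_{ab}(\zz)\,[a,b]\in\DD(K),
\]
where the series $\psi_{ab}(\zz)\in\OO_K$ acts through the module structure.
\end{defi}

If $\zz\in Y(K)$, this is just $v*\Psi(\zz)$.

\begin{lem}
\label{lem:thick}
Let $\Psi$ be a family on $Y$, $\zz$ a thick point and $v\in H(K)$.
\begin{enumerate}[(a)]
\item $f\cdot\Psi[\zz;v]=(f\Psi)[\zz;v]$ for any form $f\in\C[x,y]$.
\item If $\deg\Psi\leq r$, the component of degree $r$ of $\Psi[\zz;v]$ is $\Psi_r(\zz(0))$.
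\item If $\Phi\sim\Psi$, there is $v'\in H(K)$ such that $\Phi[\zz;v]=\Psi[\zz;v']$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two items are clear. For the third, write $\Phi=w*\Psi$, where we can take $w$ polynomial in $x,y$. The map $\phi\mapsto\sum_iv^i\phi_i(\zz)$ is a continuous ring homomorphism from $\C[Y][[x,y]]$ to $\OO_K$. So the computation \eqref{equ:law} gives the result with $v'=v\sum_iv^iw_i(\zz)$.
\end{proof}

\subsection{Stratification of a unipotent action}
The orbits of a unipotent group on an affine variety are closed \cite{Rosenlicht61}. We also need the following form of Rosenlicht's theorem on cross sections \cite{Rosenlicht56}. We denote by $Z_\kappa$ the open set $\{\kappa\neq0\}$ of $Z$.

\begin{lem}
\label{lem:section}
Let a unipotent group $U$ act on a non-empty affine variety $Z$. There are a non-zero invariant $\kappa\in\C[Z]$ and a morphism $T:Z_\kappa\to U$ such that $z\mapsto T(z)^{-1}z$ is constant on each orbit.
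\end{lem}

\begin{proof}
We use induction on $\dim U$, the case of the trivial group being obvious. Write $U=\exp(\C\partial)\ltimes U'$. Suppose that $\partial$ acts trivially on $\C[Z]^{U'}$. Then the pair $(\kappa',T')$ for $U'$ works, since the coordinates of $T'(z)^{-1}z$ belong to $\C[Z]^{U'}[1/\kappa']$.

Otherwise, as $\partial$ is locally nilpotent, there is $a\in\C[Z]^{U'}$ such that $\kappa_0=\partial a$ is non-zero and $U$-invariant. The function $t=a/\kappa_0$ on $Z_{\kappa_0}$ is $U'$-invariant and satisfies $\partial t=1$. So $\pi(z)=\exp(-t(z)\partial)z$ maps each $U$-orbit onto a $U'$-orbit of the affine variety $\{t=0\}\subset Z_{\kappa_0}$. Let $(\kappa',T')$ be the pair for this variety and $U'$. We take $T(z)=\exp(t(z)\partial)\,T'(\pi(z))$ and $\kappa=\kappa_0^k\cdot(\kappa'\circ\pi)$ with $k$ large, extended by zero.
\end{proof}

\section{Elimination of a parameter}
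\label{sec:elimination}

\subsection{Idea of the method}
Consider a polynomial curve $\sum_kt^k\Psi_k$ in $\DD$, and a form $\pi$, multiple of $y^m$, that annihilates all the $\Psi_k$. The element $\sum_k\eta^{Mk}\,\Psi_k/\pi^k$ does not involve $t$. Let us act on it by a fractional power of $1+t\pi\eta^{-M}$. In the $k$-th summand, the terms of the binomial series of order greater than $k$ vanish, and those of order less than $k$ tend to $0$ with $\eta$. What remains is $t^k\Psi_k$, up to a binomial coefficient that can be compensated in advance.

Other elements of $H$ could produce other limits. To prevent this, we add a term $R$ of much higher degree. It stays small under the transformations above, and the requirement that it stays small rules out all the essentially different ones. We recover the original family by multiplying by a form $f$ that annihilates $R$.

\subsection{Technical results}
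The first lemma says that, in the presence of $R$, the part of low degree of $\ker f$ can be ignored.

\begin{defi}
Let $f=p^Lq^B$ with $L,B\geq1$, let $h\geq L+B+m$ and $r=2h+1$. We say that $R\in\DD_r(A)$ is \emph{$(f,h)$-absorbing} if
\[
 R=e\,[r-B+1,B-1]+\sum_{a<L}e_a\,[a,r-a],
\]
where $e$ and $e_{L-1}$ are units of $A$. Note that $fR=0$.
\end{defi}

\begin{lem}
\label{lem:absorb}
Let $A$ be a $\Bbbk$-algebra, $c\in c_0+{\mathbb Z}$, and let $R$ be $(f,h)$-absorbing. If $s,s'\in\DD^c_{\leq h}(A)$ satisfy $fs=fs'$, then $R+s\sim R+s'$.
\end{lem}

\begin{proof}
We claim that $s'-s=\phi R$ for some polynomial $\phi$ of order at least $h+1$ which is divisible by $y^m$. By linearity, it suffices to treat $s'-s=[a,b]$, where $a+b\leq h$ and either $a<L$ or $b<B$.

Suppose $a<L$. Set $z=p/q$, so that $y=q(1-z)$, and $l=r-a-b-m>L+B$. Consider $\phi=y^mq^l\,\widehat\phi(z)$, where $\widehat\phi\in A[z]$ has degree less than $L$. This form is divisible by $q^B$, so it annihilates the first term of $R$. Hence
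\[
 \phi R=\sum_{k<L}\gamma_k\,[L-1-k,\ a+b-L+1+k],
\]
where $\gamma_k$ is the coefficient of $z^k$ in $(1-z)^m\,\widehat\phi(z)\sum_{i<L}e_{L-1-i}z^i$. As $e_{L-1}$ is a unit, we can choose $\widehat\phi$ so that this product is $z^{L-1-a}$ modulo $z^L$. Then $\phi R=[a,b]$. The case $b<B$ is obtained by exchanging the roles of $p$ and $q$. This proves the claim.

We have $\phi s=0$ and $\phi^2R=0$ for reasons of degree. So $v=1+\phi/(c-r)$ satisfies $v*(R+s)=R+\phi R+s=R+s'$.
\end{proof}

For $\phi\in\OO_K$, let $|\phi|_\ell$ be the largest absolute value of the coefficients of the monomials $p^aq^b$ with $a+b<\ell$. This is an ultrametric submultiplicative norm on $\OO_K/\mm^\ell\OO_K$. The binomial series shows that
\begin{equation}
\label{equ:power}
 |\phi^\alpha|_\ell\leq|\phi|_\ell^{\,\ell}\qquad\text{if }\phi(0)=1\text{ and }\alpha\in\C .
\end{equation}
The next lemma will control the coordinates of thick points. Its bound does not depend on $E$.

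\begin{lem}
\label{lem:bound}
Let $E,\ell\geq1$, $0<\epsilon<1$ and $\phi,Z\in\OO_K$. Suppose that $|Z(0)|=\epsilon^E$ and that $|\phi^aZ|_{E\ell}\leq1$ for $0\leq a\leq E$. Then $|\phi|_\ell\leq\epsilon^{-\ell}$.
\end{lem}

\begin{proof}
We show by induction on $j<\ell$ that $|\phi_j|_\ell\leq\epsilon^{-j-1}$. The coefficients of $\phi'=\phi_0+\dots+\phi_{j-1}$ are bounded by $\epsilon^{-j}$. By expanding the power we get $|(\phi-\phi')^EZ|_{E\ell}\leq\epsilon^{-jE}$. The homogeneous part of degree $jE$ of this series is $\phi_j^EZ(0)$. The maximum norm on polynomials is multiplicative by Gauss's lemma. Hence $|\phi_j|_\ell^E\,\epsilon^E\leq\epsilon^{-jE}$, as required.
\end{proof}

\subsection{The elimination}

\begin{pro}
\label{pro:elimination}
Let $\Psi(u,t)$ be a family of weight $c$ on $Y\times\C$. There is a monomial $f=p^Lq^B$, with $L,B\geq1$, such that for any sufficiently large $h$ there is a family $\widetilde\Psi(u,\eta)$ on $Y\times\C$, of weight $c+L+B$ and degree $r=2h+1$, with the following properties.
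\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} There is a family $\Theta(u,t,\eta)$ on $Y\times\C^2$, of degree at most $r$, such that
\[
 \widetilde\Psi(u,\eta)\sim s+\eta\,\Theta(u,t,\eta)
\]
for any $\Bbbk$-algebra $A$, any $u\in Y(A)$, $t\in A$, $\eta\in A^*$, and any $s\in\DD_{\leq h}(A)$ with $fs=\Psi(u,t)$.
\item\label{E2} Let $\uu$ be a thick point of $Y$, $\eta\in\OO_K^*$ and $v\in H(K)$. Suppose that $\widetilde\Psi[\uu,\eta;v]\to s$ with $s\in\DD_{\leq h}$. Then there is $t\in\OO_K$ such that $\Psi[\uu,t;v]\to fs$.
\item\label{E3} Let $(u_0,\eta_0)\in Y\times\C^*$. Then $\widetilde\Psi_r(u_0,\eta_0)\neq0$. If $(u,\eta)\in Y(K)\times K$ and $\widetilde\Psi_r(u,\eta)\to\widetilde\Psi_r(u_0,\eta_0)$, then $u\to u_0$.
\end{enumerate}
\end{pro}

\begin{proof}
The proof has five parts, the last three of which deal with \ref{E2}.

\medskip
\textbf{1. Construction of $\widetilde\Psi$.}
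Fix generators $u_1,\dots,u_l$ of $\C[Y]$. Choose integers $B,d_0\geq1$ such that
\[
 \Psi=\sum_{j<B}\ \sum_{k\leq d_0}t^k\,\Psi_{jk}(u),
\]
where $\Psi_{jk}$ takes values in $\DD_j$ and is a polynomial of degree at most $d_0$ in the $u_i$. Set
\[
 \pi=y^mq^B,\qquad \ell=(d_0+1)(m+B),\qquad M=9\ell^4,\qquad \ell'=(M+1)\ell .
\]
Note that $\pi\Psi_{jk}=0$. Let $G_0=1$, and let $G_1,\dots,G_I$ be the list of the powers $u_i^a$ and $\eta^a$ with $1\leq a\leq M+1$. We define $L=(I+1)\ell'$ and $f=p^Lq^B$.

Let $h\geq L+B+\ell$ and $r=2h+1$. Denote
\[
 a_i=L-1-i\ell',\qquad w=c+L+B-r,\qquad \alpha_{jk}=\frac{c-j-k(m+B)}{w}.
\]
As $r-L-B>\ell>j+k(m+B)$, the element $\alpha_{jk}\in\Bbbk$ is not constant. So $\binom{\alpha_{jk}}{k}\neq0$, and we can define
\begin{align*}
 R&=\eta\,[r-B+1,B-1]+\eta^{M+1}\sum_{i=0}^IG_i\,[a_i,r-a_i],\\
 \Delta&=\sum_{j,k}\binom{\alpha_{jk}}{k}^{-1}\eta^{Mk}\,\Psi_{jk}/\pi^k,\\
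 \widetilde\Psi&=R+\Delta/f .
\end{align*}
Here $\Delta=f\widetilde\Psi$ has weight $c$ and degree less than $\ell$, and $\Delta/f$ has degree at most $h$. The top component of $\widetilde\Psi$ is $R$. Since $\eta$ and all the $\eta^{M+1}u_i$ are among its coordinates, \ref{E3} holds.

For $v\in H(A)$, write $V=v^w$. Then $v$ acts on $R$ as multiplication by $V$, and on the summand $(j,k)$ of $\Delta$ as multiplication by $V^{\alpha_{jk}}$.

\medskip
\textbf{2. Proof of \ref{E1}.}
Take $v$ such that $V=1+t\pi\eta^{-M}$. The form $\pi$ annihilates the first term of $R$. Hence $v*R=R+t\eta^{-M}\pi R=\eta\Theta'$, where $\Theta'$ is polynomial in $(u,t,\eta)$. Since $\pi^i(\Psi_{jk}/\pi^k)=0$ for $i>k$, we also have
\[
 v*\Delta=\sum_{j,k}\sum_{i\leq k}\binom{\alpha_{jk}}{k}^{-1}\binom{\alpha_{jk}}{i}t^i\eta^{M(k-i)}\pi^i(\Psi_{jk}/\pi^k)=\Psi(u,t)+\eta\Theta'',
\]
where $\Theta''$ is polynomial in $(u,t,\eta)$ and takes values in $\DD_{<\ell}$. The element $s'=\check v*(s+\eta\Theta''/f)$ has degree at most $h$ and satisfies $fs'=\Delta$. As $\eta$ is a unit, $R$ is $(f,h)$-absorbing. Lemma \ref{lem:absorb} gives
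\[
 \widetilde\Psi(u,\eta)\sim R+s'\sim v*(R+s')=s+\eta(\Theta'+\Theta''/f).
\]

\medskip
\textbf{3. The information contained in $R$.}
Assume the hypotheses of \ref{E2}, and let $G_i\in\OO_K$ now stand for the value of $G_i$ at $(\uu,\eta)$. Set $Z=\eta^{M+1}V$. All the coordinates of degree greater than $h$ of
\[
 R[\uu,\eta;v]=\eta V\,[r-B+1,B-1]+\sum_iG_iZ\,[a_i,r-a_i]
\]
have absolute value less than $1$.

Let $a+b<\ell'$. The integers $a_i$ are at least $\ell'-1$ and differ from each other by at least $\ell'$. Also $r-a_i-b\geq B$. So the coordinate of $[a_i-a,r-a_i-b]$ is exactly the coefficient of $p^aq^b$ in $G_iZ$. In the same way, if $a+b<\ell$ and $b<B$, then $r-B+1-a\geq L$, and the coordinate of $[r-B+1-a,B-1-b]$ is the coefficient of $p^aq^b$ in $\eta V$. All these symbols have degree greater than $h$. Therefore
\begin{equation}
\label{equ:tests}
 |G_iZ|_{\ell'}<1\quad(0\leq i\leq I),\qquad |\eta V\bmod q^B|_\ell<1,
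\end{equation}
where ``mod $q^B$'' means that the monomials divisible by $q^B$ are deleted. In particular $\epsilon=|\eta(0)|$ satisfies $0<\epsilon<1$.

\medskip
\textbf{4. Estimates.}
By \eqref{equ:tests} and Lemma \ref{lem:bound} with $E=M+1$, we have $|u_i(\uu)|_\ell\leq\epsilon^{-\ell}$ and $|\eta|_\ell\leq\epsilon^{-\ell}$. Applying \eqref{equ:power} to $\eta/\eta(0)$, we get
\begin{equation}
\label{equ:eta}
 |\eta^k|_\ell\leq\epsilon^{k-\ell^2-\ell}\qquad\text{for all }k\in{\mathbb Z}.
\end{equation}
Together with \eqref{equ:tests}, this gives $|V|_\ell\leq\epsilon^{-M-2\ell^2}$ and $|V\bmod q^B|_\ell\leq\epsilon^{-2\ell^2}$.

Write $V=1+y^mV'$. Let $V''$ be the part of $V'$ formed by the monomials $p^aq^b$ with $b<B$ and $a+b<\ell-m$, and set $\overline V=1+y^mV''$. Then $V\equiv\overline V$ modulo $(\pi)+\mm^\ell$. The linear map $V''\mapsto y^mV''\bmod q^B$ is injective, since $y$ and $q$ are coprime. It has complex coefficients, so it preserves the maximum norm. Hence $|\overline V|_\ell\leq\epsilon^{-2\ell^2}$. We can thus write
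\[
 V\equiv\overline V(1+\pi W)\pmod{\mm^\ell}
\]
with $W\in\OO_K$, and \eqref{equ:power} yields
\begin{equation}
\label{equ:V}
 |\overline V^{\,\alpha}|_\ell\leq\epsilon^{-2\ell^3}\quad(\alpha\in\C),\qquad|\pi W|_\ell\leq\epsilon^{-M-3\ell^3}.
\end{equation}

\medskip
\textbf{5. Proof of \ref{E2}.}
By Lemma \ref{lem:thick}(a) we have $\Delta[\uu,\eta;v]\to fs$. Since $\mm^\ell$ annihilates $\Delta$, this element is equal to
\[
 \sum_{j,k}\sum_{i\geq0}\binom{\alpha_{jk}}{k}^{-1}\binom{\alpha_{jk}}{i}\,\eta^{Mk}\,\overline V^{\,\alpha_{jk}}\,(\pi W)^i\,(\Psi_{jk}/\pi^k)(\uu).
\]
The terms with $i>k$ vanish. Consider a term with $i<k\leq d_0<\ell$. By \eqref{equ:eta}, \eqref{equ:V} and the bound for $\uu$, its coordinates have absolute value at most $\epsilon^\lambda$, where
\[
 \lambda=(Mk-\ell^2-\ell)-2\ell^3-i(M+3\ell^3)-\ell d_0\geq M-8\ell^4>0 .
\]
So these terms tend to $0$.

Finally, the term with $i=k$ is $(\eta^MW)^k\,\overline V^{\,\alpha_{jk}}\,\Psi_{jk}(\uu)$. The ideal $(\pi)+\mm^\ell$ annihilates $\Psi_{jk}(\uu)$, so we can replace $\overline V^{\,\alpha_{jk}}$ with $V^{\alpha_{jk}}=v^{c-j-k(m+B)}$. The sum of these terms is then exactly $\Psi[\uu,t;v]$ for $t=\eta^MWv^{-m-B}$. Hence $\Psi[\uu,t;v]\to fs$.
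\end{proof}

\section{Construction of the family}
\label{sec:construction}

Fix an action of a unipotent group $U$ on an affine variety $X$. By adding a factor that acts trivially, we can assume $l=\dim U\geq1$. We identify $U$ with $\C^l$ as a variety.

By Lemma \ref{lem:section} and Noetherian induction, there are closed invariant subvarieties
\[
 X=X_0\supset X_1\supset\dots\supset X_J=\emptyset
\]
and, for $j<J$, functions $\kappa_j\in\C[X]$ and morphisms $T_j:X_{\kappa_j}\to U$ such that
\begin{itemize}
\item $\kappa_j$ is invariant on $X_j$, and $X_{j+1}=X_j\cap\{\kappa_j=0\}$;
\item the map $\sigma_j(z)=T_j(z)^{-1}z$ is constant on each orbit of the affine variety $S_j=X_j\setminus X_{j+1}$.
\end{itemize}
Here $\kappa_j$ and $T_j$ have been extended arbitrarily from $X_j$ to $X$ and from $S_j$ to $X_{\kappa_j}$ respectively.

\subsection{Distinguished families}

\begin{defi}
Let $\Phi$ be a family on $X$.
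\begin{itemize}
\item $\Phi$ is \emph{adapted at level $j$} if, for each $j\leq i<J$, its restriction to $S_i$ is equivalent, over $\Bbbk[S_i]$, to a family that is constant on orbits.
\item $\Phi$ is \emph{faithful at level $j$} if the following holds for all $z_0\in X_j$, all thick points $\zz$ of $X$ and all $v\in H(K)$: if $\Phi[\zz;v]\to\Phi(z_0)$, then $\gamma\,\zz(0)\to z_0$ for some $\gamma\in U(K)$.
\end{itemize}
\end{defi}

Both conditions are empty at level $J$. Note that the thick point in the second one ranges over all of $X$.

\begin{lem}
\label{lem:lift}
Let $\Phi$ be a family of weight $c$, adapted at level $j$, and let $f=p^Lq^B$ with $L,B\geq1$. There is a family $\widehat\Phi$ on $X$ of weight $c+L+B$, adapted at level $j$, such that $f\widehat\Phi=\Phi$.
\end{lem}

\begin{proof}
The lift $\Phi/f$ is adapted at level $J$. Suppose that a lift $\widehat\Phi$ is adapted at level $i+1$, where $i\geq j$. On $S_i$ we have $\Phi=v*\Omega$, with $\Omega$ constant on orbits. Choose $h\geq L+B+m$ bounding the degrees of $\widehat\Phi$ and $\Omega/f$. Let $r=2h+1$ and
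\[
 R=\kappa_i^{\,a}\big([r-B+1,B-1]+[L-1,r-L+1]\big).
\]
This element is $(f,h)$-absorbing over $\Bbbk[S_i]$. By Lemma \ref{lem:absorb},
\[
 R+\Omega/f\ \sim\ R+\check v*\widehat\Phi\ \sim\ v*R+\widehat\Phi\qquad\text{on }S_i,
\]
and the first of these families is constant on orbits. If $a$ is large, $v*R$ is the restriction to $S_i$ of $\kappa_i\Xi$, for some family $\Xi$ on $X$ with values in $\ker f$. Then $\widehat\Phi+\kappa_i\Xi$ is a lift of $\Phi$ that agrees with $\widehat\Phi$ on $X_{i+1}$. So it is adapted at level $i$, and we conclude by descending induction.
\end{proof}

\subsection{From level $j+1$ to level $j$}

\begin{pro}
\label{pro:step}
If there is a family that is adapted and faithful at level $j+1$, then there is one that is adapted and faithful at level $j$.
\end{pro}

\begin{proof}
Let $\Phi^0$ be the given family. Write $\kappa=\kappa_j$, $\sigma=\sigma_j$ and $T_j=T=(t_1,\dots,t_l)$.

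\medskip
\textbf{1. Construction.}
Define a family on $X\times\C^l=X\times U$ by $\Psi^0(z,\gamma)=\Phi^0(\gamma z)$. We construct families $\Psi^i$ on $X\times\C^l$, families $\Phi^i$ on $X$ adapted at level $j+1$, and positive integers $a_i$, for $1\leq i\leq l$, such that
\begin{equation}
\label{equ:stage}
 \Phi^i\sim\Psi^i(\sigma,\kappa^{a_1},\dots,\kappa^{a_i},t_{i+1},\dots,t_l)\qquad\text{on }X_\kappa .
\end{equation}
For $i=0$ the two sides are equal.

Suppose that \eqref{equ:stage} holds for $i-1$. Apply Proposition \ref{pro:elimination} to $\Psi^{i-1}$, with the $i$-th coordinate of $\C^l$ as the parameter $t$. It provides a monomial $f_i$. Let $\widehat\Phi^i$ be the lift of $\Phi^{i-1}$ along $f_i$ given by Lemma \ref{lem:lift}. Choose a large $h_i\geq\deg\widehat\Phi^i$, and let $\Psi^i=\widetilde{\Psi^{i-1}}$ be the corresponding family, of degree $r_i=2h_i+1$. Its variable $\eta$ takes the place of the $i$-th coordinate.

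Denote $u=(\sigma,\kappa^{a_1},\dots,\kappa^{a_{i-1}},t_{i+1},\dots,t_l)$. On $X_\kappa$ we have $\Phi^{i-1}=v*\Psi^{i-1}(u,t_i)$ for some $v$. Property \ref{E1}, with $A=\Bbbk[X_\kappa]$, $\eta=\kappa^a$ and $s=\check v*\widehat\Phi^i$, gives
\[
 \Psi^i(u,\kappa^a)\sim\widehat\Phi^i+\kappa^a\,v*\Theta(u,t_i,\kappa^a).
\]
Since $\Theta$ is polynomial in $\eta$, the power of $\kappa$ needed to clear the denominators of $v*\Theta(u,t_i,\kappa^a)$ is bounded independently of $a$. So, for some large $a=a_i$, the right hand side is the restriction of a family
\begin{equation}
\label{equ:correction}
 \Phi^i=\widehat\Phi^i+\kappa^{r_i+1}\,\Xi^i
\end{equation}
on $X$, with $\deg\Xi^i\leq r_i$. It agrees with $\widehat\Phi^i$ on $X_{j+1}$, so it is adapted at level $j+1$. This completes the construction.

Set $\Phi=\Phi^l$. It is adapted at level $j$ by \eqref{equ:stage}, since $\sigma$ and $\kappa$ are constant on the orbits of $S_j$.

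\medskip
\textbf{2. Faithfulness.}
Suppose $\Phi[\zz;v]\to\Phi(z_0)$ with $z_0\in X_j$. If $z_0\in S_j$, then $\Phi(z_0)$ has degree $r_l$ by \eqref{equ:stage} and \ref{E3}. If $z_0\in X_{j+1}$, then \eqref{equ:correction} gives
\begin{equation}
\label{equ:boundary}
 \deg\Phi^i(z_0)\leq h_i,\qquad f_i\Phi^i(z_0)=\Phi^{i-1}(z_0)\qquad(1\leq i\leq l).
\end{equation}

$\bullet$ \emph{Case $\kappa(\zz(0))=0$.} The series $\kappa(\zz)^{r_i+1}$ annihilates $\DD_{\leq r_i}(K)$. Hence $\Phi^i[\zz;v]=\widehat\Phi^i[\zz;v]$ for all $i$. In particular $\Phi[\zz;v]$ has degree at most $h_l<r_l$, which forces $z_0\in X_{j+1}$. Multiplying successively by $f_l,\dots,f_1$, we get $\Phi^0[\zz;v]\to\Phi^0(z_0)$. We conclude because $\Phi^0$ is faithful at level $j+1$.

$\bullet$ \emph{Case $\kappa(\zz(0))\neq0$.} Now $\zz$ is a thick point of $X_\kappa$. By \eqref{equ:stage} and Lemma \ref{lem:thick}(c), there is $v'\in H(K)$ such that
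\[
 \Psi^l[\sigma(\zz),\kappa(\zz)^{a_1},\dots,\kappa(\zz)^{a_l};v']\to\Phi(z_0).
\]
Suppose $z_0\in S_j$, and compare the components of degree $r_l$. Lemma \ref{lem:thick}(b) and \ref{E3} give $\sigma(\zz(0))\to\sigma(z_0)$. So $\gamma=T(z_0)T(\zz(0))^{-1}$ has the required property.

Suppose $z_0\in X_{j+1}$. By \eqref{equ:boundary}, we can apply \ref{E2} successively for $i=l,\dots,1$. We obtain $\gamma'\in\OO_K^l=U(\OO_K)$ such that
\[
 \Phi^0[\gamma'\sigma(\zz);v']=\Psi^0[\sigma(\zz),\gamma';v']\to\Phi^0(z_0).
\]
The center of the thick point $\gamma'\sigma(\zz)$ belongs to the $U(K)$-orbit of $\zz(0)$. We conclude again because $\Phi^0$ is faithful at level $j+1$.
\end{proof}

\subsection{From arcs to topology}

\begin{pro}
\label{pro:model}
Given the action of $U$ on $X$ and $m\geq1$, there is an integer $d\geq 0$ with the following property. For all but finitely many $c\in\C$, there is a morphism $\Phi:X\to\DD_{\leq d}$ that induces an embedding $X/U\to\DD^c_{\leq d}/H$, for both topologies.
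\end{pro}

\begin{proof}
Start with the zero family at level $J$ and apply Proposition \ref{pro:step} repeatedly. We get a family $\Phi$, of some degree $d$, which is adapted and faithful at level $0$. We specialize its weight to a complex number $c$, avoiding finitely many values. Since $\Phi$ is adapted, it maps each $U$-orbit into an $H$-orbit. So it induces a continuous map of orbit spaces.

Let $Z\subset X$ be invariant and closed in the classical topology. We claim that
\begin{equation}
\label{equ:closed}
 \Phi^{-1}\big(\overline{H*\Phi(Z)}\big)=Z .
\end{equation}
Let $z_0\notin Z$, and let $W$ be the trace on $X$ of an open ball around $z_0$ that misses $Z$. The set $Z'=X\setminus UW$ is semialgebraic and invariant, and it contains $Z$. Suppose that $\Phi(z_0)$ lies in the closure of $H*\Phi(Z')$. By the curve selection lemma and semialgebraic choice \cite{vdD}, there is a semialgebraic path $(z(\tau),v(\tau))$, for small $\tau>0$, such that $z(\tau)\in Z'$, $v(\tau)\in H$ is a polynomial of degree at most $d$, and $v(\tau)*\Phi(z(\tau))$ tends to $\Phi(z_0)$.

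After replacing $\tau$ with a power, the path is given by convergent Laurent series. As $\Phi$ is faithful, $\gamma z\to z_0$ for some $\gamma\in U(K)$. This remains true if we truncate the coordinates of $\gamma$ at a high order. Then $\gamma(\tau)z(\tau)\in W$ for small $\tau$, which contradicts $z(\tau)\in Z'$. This proves the claim.

Since the orbits of $U$ are closed, \eqref{equ:closed} shows that the induced map is injective, and then that it is an embedding. If $Z$ is Zariski closed, then $H*\Phi(Z)$ is constructible and its closure is the same in the two topologies. So \eqref{equ:closed} also settles the case of the Zariski topology.
\end{proof}

\section{A dicritical foliation and a slice of the moduli space}
\label{sec:slice}

The goal of this section is the next result.

\begin{pro}
\label{pro:slice}
Fix integers $d\geq0$, $\nu\geq1$ and $N'>N=d+2$. Set $m=\nu+1$. Consider an equisingularity class with this value of $\nu$ such that $N<\beta_1/n\leq\beta_g/n\leq N'$, and set $c=n-m-4$. If $n$ is sufficiently large in terms of $d,\nu,N'$, there is a morphism $\DD_{\leq d}\to\PP$ that induces an embedding $\DD^c_{\leq d}/H\to\MM$, for both topologies.
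\end{pro}

\subsection{The foliation}
Let $y_0,\dots,y_{\nu-1}$ be the conjugates of the Puiseux polynomial $y_0=\sum_{1\leq j<g}x^{\beta_j/n}$, which is zero if $g=1$. Define
\[
 F=\prod_i(y-y_i),\qquad G=x^{2N}-y^2,\qquad \overline\beta=\frac{\beta_g}{n}+\sum_{i\neq0}\ord_x(y_0-y_i).
\]
Then $F$ is a polynomial of degree at most $\nu N'$, and $\overline\beta>N\nu$. The numbers
\[
 \lambda=-\frac{\overline\beta-\nu}{2N-2},\qquad\lambda'=\frac{\overline\beta-N\nu}{N-1}
\]
are non-zero and satisfy
\begin{equation}
\label{equ:residues}
 \nu+2\lambda+\lambda'=0,\qquad\overline\beta+2N\lambda+\lambda'=0 .
\end{equation}
We consider the logarithmic form $\omega$ and the polynomial vector field $\xi=P\partial_x+Q\partial_y$ given by
\[
 \omega=\frac{dF}{F}+\lambda\frac{dG}{G}+\lambda'\frac{dx}{x},\qquad P\,dy-Q\,dx=\frac{xFG}{\lambda'}\,\omega .
\]
The first relation in \eqref{equ:residues} makes the first blow-up dicritical. The second one does the same for the last characteristic divisor of the class. In the terminology of \cite{FR}, the form $P\,dy-Q\,dx$ fans the branch below to genus $g$.

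\begin{lem}
\label{lem:foliation}
The following properties hold.
\begin{enumerate}[(a)]
\item $\xi$ has an invariant branch $\Gamma$ with parametrization
\[
 \gamma(t)=\big(t^n,\ t^{\beta_1}+\dots+t^{\beta_g}+O(t^{\beta_g+1})\big),
\]
where the only exponents up to $\beta_g$ are the characteristic ones.
\item Let $f_\Gamma$ be the Weierstrass polynomial of $\Gamma$, and write $\xi(f_\Gamma)=\chi f_\Gamma$. Then $\xi\equiv y^m(x\partial_x+y\partial_y)$ modulo $\mm^{m+1+N}$, and $\chi\equiv ny^m$ modulo $\mm^{m+N}$.
\item $\mm^{r_0}\subset(P,Q)$, where $r_0=(\nu N'+2N)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{equ:residues}, $\omega$ is the logarithmic differential of $Fx^{-\overline\beta}(1-y^2/x^{2N})^\lambda$. Substitute $x=t^n$ and $y=\sum_{j<g}t^{\beta_j}+zt^{\beta_g}$. This function becomes holomorphic in $(t,z)$ near $t=0$, of the form $az+O(t)$ with $a\neq0$. Its level curve through $(0,1)$ is a graph $z=z(t)$, which gives $\gamma$.

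(b) The roots of $F$ and of $f_\Gamma$ have order greater than $N$. Hence $F\equiv y^\nu$ modulo $\mm^{\nu+N}$ and $f_\Gamma\equiv y^n$ modulo $\mm^{n+N}$. Also $G\equiv-y^2$ modulo $\mm^{2+N}$. The congruence for $\xi$ follows from the first relation in \eqref{equ:residues}. It implies $(\chi-ny^m)f_\Gamma\in\mm^{n+m+N}$, which gives the congruence for $\chi$.

(c) The polynomials $P,Q$ have degree at most $\nu N'+2N$. By B\'ezout's theorem, it suffices to show that the origin is an isolated common zero. Suppose that they both vanish on a branch. It is not contained in $xFG=0$, since the residues of $\omega$ are non-zero. So it is given by a Puiseux series $y=\varphi(x)$ along which both coefficients of $\omega$ vanish. The coefficient of $dy$ and the residue of the pull-back of $\omega$ give
\begin{gather}
 \sum_i\frac1{\varphi-y_i}+\frac\lambda{\varphi-x^N}+\frac\lambda{\varphi+x^N}=0,\label{equ:polar}\\
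 \ord_xF(x,\varphi)+\lambda\ord_xG(x,\varphi)+\lambda'=0.\label{equ:order}
\end{gather}
If $\ord_x\varphi<N$, the left hand side of \eqref{equ:polar} is asymptotic to $-\lambda'/\varphi$. So $\ord_x\varphi\geq N$. No term of \eqref{equ:polar} can have smaller order than all the others. Hence $\ord_x(\varphi\pm x^N)=N$, and $\ord_x(\varphi-y_i)<\beta_g/n$ for all $i$.

Up to conjugation, $y_0$ is a root of $F$ closest to $\varphi$. Then $\ord_x(\varphi-y_i)\leq\ord_x(y_0-y_i)$ for $i\neq0$. We obtain $\ord_xF(x,\varphi)<\overline\beta$ and $\ord_xG(x,\varphi)=2N$. This contradicts \eqref{equ:order} and \eqref{equ:residues}.
\end{proof}

We denote $\nu_\Gamma(\psi)=\ord_t\psi\circ\gamma$.

\begin{rem}
\label{rem:izumi}
If $a\leq n$ and $\nu_\Gamma(\psi)\geq a\beta_g$, then $\psi\in\mm^a$. To see this, it suffices to check that $\nu_\Gamma(\psi)\leq b\beta_g$ for $\psi$ irreducible of multiplicity $b<n$. This is clear if $\psi=0$ is transverse to $\Gamma$. Otherwise $\psi$ is a unit times $b$ factors $y-\varphi_i$, with $\varphi_i\in\C[[x^{1/b}]]$. As $b<n$, no $\varphi_i$ can agree with $\gamma$ up to the term $t^{\beta_g}$ included.
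\end{rem}

\subsection{The slice}
Let $\mathcal J=(t\C[[t]]/t^\mu\C[[t]])^2$ be the space of jets of parametrizations. Let $\GA$ be the algebraic group of pairs $(\phi,\rho)$ of $\mu$-jets of automorphisms of $(\C^2,0)$ and $(\C,0)$. It acts on $\mathcal J$ by $\phi\circ(\cdot)\circ\rho^{-1}$. The terms of order at least $\mu$ do not affect the analytic type of a branch in the class \cite[Chapter III]{Zariski}, \cite[Section 2]{HH}. So the inclusion $\PP\subset\mathcal J$ induces a continuous injection
\begin{equation}
\label{equ:jets}
 \MM\longrightarrow\mathcal J/\GA .
\end{equation}

\begin{rem}
\label{rem:fibre}
Let an algebraic group $\mathcal G$ act on varieties $Y$ and $Y'$. Let $Y_0$ be the fibre over $y'$ of an equivariant morphism $Y\to Y'$, and let $\mathcal G_0$ be the stabilizer of $y'$. Then $Y_0/\mathcal G_0\to Y/\mathcal G$ is an embedding for both topologies. Indeed, $\mathcal G\times Y_0\to\mathcal GY_0$ is a base change of the smooth morphism $\mathcal G\to\mathcal Gy'$, so it is open.
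\end{rem}

There is a vector field $\theta_0$ on $(\C,0)$ such that $\xi\circ\gamma=\theta_0(\gamma)$. In particular $k_1=\nu_\Gamma(P)$ is less than $\nu_\Gamma(Q)$, and $k_1\leq r_0n$ since $x^{r_0}\in(P,Q)$. Set
\[
 k=\mu-k_1-(d+3)\beta_g,\qquad r_1=r_0+(d+3)N',
\]
so that $\mu-k\leq r_1n$. The integers $r_0,r_1$ do not depend on $n$, whereas $\mu\geq n(n-1)$. So, for $n$ large, we have
\begin{equation}
\label{equ:large}
 2k\geq\mu,\qquad n\geq r_0+r_1+1,\qquad k\geq(r_0+r_1+1)\beta_g .
\end{equation}
We assume these inequalities from now on.

\begin{defi}
Let $\Sigma=(t^k\C[[t]]/t^\mu\C[[t]])^2$. The \emph{slice} is $\gamma+\Sigma\subset\mathcal J$. We denote by $\GB\subset\GA$ the stabilizer of $\gamma$ modulo $t^k$, and by $\GB^\circ$ its identity component.
\end{defi}

By Remark \ref{rem:fibre}, $(\gamma+\Sigma)/\GB$ is a subspace of $\mathcal J/\GA$. Since $2k\geq\mu$, an element $(\phi,\rho)\in\GB$ acts on the slice by an affine map, with linear part $A\delta=(D\phi(\gamma)\,\delta)\circ\rho^{-1}$. We regard $\Sigma$ as an $\OO$-module through $\gamma$. Then
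\begin{equation}
\label{equ:semilinear}
 A(\psi\delta)=(\psi\circ\phi^{-1})\,A\delta\qquad(\psi\in\OO).
\end{equation}
The Lie algebra of $\GB$ consists of the jets of the pairs $(\zeta,\theta)$ of vector fields, vanishing at the origin, such that $\delta_0=\zeta\circ\gamma-\theta(\gamma)$ has order at least $k$. Such a pair induces on the slice the affine vector field
\begin{equation}
\label{equ:field}
 \delta\longmapsto\delta_0+D\zeta(\gamma)\,\delta-\theta(\delta).
\end{equation}

Consider the form $\varpi=\gamma^*(dx/\partial_yf_\Gamma)$, which has a pole of order $\mu$. We use the duality theorem for plane curves \cite[Chapter IV]{Serre}: a series $b\in\C((t))$ belongs to $\gamma^*\OO$ if and only if $\Res(\psi b\,\varpi)=0$ for all $\psi\in\OO$. Here and below, functions and vector fields on the plane are restricted to $\Gamma$ when needed.

\begin{defi}
For $\delta\in\Sigma$, let $s_\delta\in\DD$ be the functional
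\[
 s_\delta(\psi)=\Res_{t=0}\big(\psi\,\det(\xi,\delta)\,\varpi\big).
\]
We denote by $\Sigma_0$ and $\NN$ the kernel and the image of the $\OO$-linear map $\delta\mapsto s_\delta$.
\end{defi}

\begin{lem}
\label{lem:image}
Every element of $\DD_{\leq d+2}$ is of the form $s_\delta$ with $\delta=(0,\delta_2)\in\Sigma$.
\end{lem}

\begin{proof}
By Remark \ref{rem:izumi}, an element $s\in\DD_{\leq d+2}$ vanishes on the functions with $\nu_\Gamma(\psi)\geq(d+3)\beta_g$. So $s(\psi)=\Res(\psi\alpha)$ for a meromorphic form $\alpha$ in $t$ with a pole of order at most $(d+3)\beta_g$. The series $\delta_2=\alpha/(P\varpi)$ has order at least $k$, and $s=s_{(0,\delta_2)}$.
\end{proof}

\begin{lem}
\label{lem:linear}
The group $\GB^\circ$ induces all the translations of the slice by $\Sigma_0$, and the action of $\GB$ descends to $\NN=\Sigma/\Sigma_0$. The action of $\GB^\circ$ on $\NN$ is linear. It preserves $\DD_{\leq d+2}$, where it induces the same transformations as $H$ with weight $c=n-m-4$.
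\end{lem}

\begin{proof}
\textbf{1. Translations.}
Let $\delta_0\in t^k\C[[t]]^2$ represent an element of $\Sigma_0$. By duality, $\det(\xi,\delta_0)=b\circ\gamma$ for some $b\in\OO$. Any such $b$ has $\nu_\Gamma(b)\geq k$. By Remark \ref{rem:izumi}, \eqref{equ:large} and Lemma \ref{lem:foliation}(c),
\[
 b\in\mm^{r_0+r_1+1}\subset\mm^{r_1+1}(P,Q).
\]
So $b=\det(\xi,\zeta')$ for a vector field $\zeta'$ with coefficients in $\mm^{r_1+1}$. Then $\zeta'\circ\gamma-\delta_0$ is tangent to $\Gamma$ and has order at least $(r_1+1)n$. Hence it equals $\theta'(\gamma)$, for a vector field $\theta'$ of order at least $r_1n+1$. Both $D\zeta'(\gamma)$ and $\theta'$ raise the order by at least $r_1n\geq\mu-k$. By \eqref{equ:field}, the pair $(\zeta',\theta')$ induces the constant vector field $\delta_0$.

\medskip
\textbf{2. The rest of the Lie algebra.}
Let $(\zeta,\theta)$ be in the Lie algebra of $\GB$, and $\delta_0=\zeta\circ\gamma-\theta(\gamma)$. Then $\det(\xi,\delta_0)$ is the restriction of $b=\det(\xi,\zeta)$, so $\delta_0\in\Sigma_0$. Apply the first part to this $b$. As $\det(\xi,\zeta-\zeta')=0$ and $P,Q$ are coprime in $\OO$, we get
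\[
 (\zeta,\theta)=(\zeta',\theta')+(a\xi,a\theta_0)\qquad\text{with }a\in\OO .
\]
Conversely, each pair $(a\xi,a\theta_0)$ belongs to the Lie algebra and induces a linear vector field. In particular $\Sigma_0$ is exactly the space of constant vector fields induced by the Lie algebra. It is therefore stable under the linear parts of the elements of $\GB$. So the action descends to $\NN$, where $\GB^\circ$ acts linearly.

\medskip
\textbf{3. The action of $a\xi$.}
Let $\delta'=D(a\xi)\,\delta-a\theta_0(\delta)$. We have $\theta_0(\xi\circ\gamma)=D\xi\cdot\xi$ and
\[
 \det(D\xi\cdot\xi,\delta)+\det(\xi,D\xi\cdot\delta)=\dv\xi\cdot\det(\xi,\delta).
\]
Hence $\det(\xi,\delta')=a\,(\dv\xi-\theta_0)\det(\xi,\delta)$. Up to sign, $\varpi$ is the Poincar\'e residue of $dx\wedge dy/f_\Gamma$, so its Lie derivative along $\theta_0$ is $(\dv\xi-\chi)\varpi$. An integration by parts gives
\[
 s_{\delta'}(\psi)=s_\delta\big(\xi(a\psi)+(2\dv\xi-\chi)\,a\psi\big).
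\]
Suppose that $s_\delta\in\DD_j$ with $j\leq d+2$. By Lemma \ref{lem:foliation}(b), we can replace $\xi$ with $y^m(x\partial_x+y\partial_y)$ and $2\dv\xi-\chi$ with $(2m+4-n)y^m$. Only the part of degree $j-m$ of $a\psi$ contributes. Thus
\[
 s_{\delta'}=-(n-m-4-j)\,ay^ms_\delta .
\]
By Remark \ref{rem:action}, the connected groups induced by $\GB^\circ$ and $H$ on $\DD_{\leq d+2}$ have the same Lie algebra. So they coincide.
\end{proof}

\subsection{Removing the finite symmetries}
The finite group $\GB/\GB^\circ$ could still identify different $H$-orbits. We avoid this by a translation.

\begin{lem}
\label{lem:marker}
There is $s_0\in\DD_{\leq d+2}$, fixed by $H$, such that the stabilizer in $\GB$ of the affine subspace $s_0+\DD_{\leq d}$ of $\NN$ is $\GB^\circ$.
\end{lem}

\begin{proof}
The subspace $\DD_{\leq d}$ consists of the elements annihilated by $\mm^{d+1}$. So, by \eqref{equ:semilinear}, $\GB$ acts by affine maps on $\NN/\DD_{\leq d}$. Let $\NN_0=\{s\in\DD_{\leq d+2}:y^2s=0\}$, and let $\overline\NN_0$ be its image in this quotient. Since $m\geq2$, the groups $H$ and $\GB^\circ$ fix $\NN_0$ pointwise. The points of $\overline\NN_0$ fixed by a given component of $\GB$ form an affine subspace, possibly empty. So it suffices to show that an element $(\phi,\rho)\in\GB$ that fixes $\overline\NN_0$ pointwise belongs to $\GB^\circ$.

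Let $s\in\NN_0$ be the functional ``coefficient of $x^{d+1}y$''. For any $\psi\in\OO$, the linear part of $(\phi,\rho)$ fixes $s$ and $\psi s$ modulo $\DD_{\leq d}$. By \eqref{equ:semilinear}, $(\psi\circ\phi^{-1}-\psi)s\in\DD_{\leq d}$, that is, $\psi\circ\phi^{-1}-\psi\in\mm^2$. So $\phi$ is tangent to the identity.

The semisimple part of $(\phi,\rho)$ is then of the form $(\mathrm{id},\rho')$, and it belongs to $\GB$. Thus $\gamma\circ\rho'\equiv\gamma$ modulo $t^k$. The first coordinate gives $\rho'(t)=\varepsilon t+O(t^{k-n+1})$ with $\varepsilon^n=1$. As $k>\beta_g$, the second one gives $\varepsilon^{\beta_j}=1$ for all $j$. Hence $\varepsilon=1$, and the semisimple element $\rho'$ is the identity. So $(\phi,\rho)$ is unipotent, and therefore lies in $\GB^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:slice}]
By Lemma \ref{lem:image}, there is a linear map $\iota:\DD_{\leq d+2}\to\Sigma$, with zero first coordinate, such that $s_{\iota(s)}=s$. The morphism $s\mapsto\gamma+\iota(s_0+s)$ maps $\DD_{\leq d}$ into $\PP$. By Lemmas \ref{lem:linear} and \ref{lem:marker}, and Remark \ref{rem:fibre} applied twice, it induces a chain of embeddings
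\[
 \DD^c_{\leq d}/H\cong(s_0+\DD_{\leq d})/\GB^\circ\hookrightarrow\NN/\GB\cong(\gamma+\Sigma)/\GB\hookrightarrow\mathcal J/\GA .
\]
The composition factors as a continuous map to $\MM$ followed by the continuous injection \eqref{equ:jets}. Hence the map to $\MM$ is an embedding.
\end{proof}

\section{Universality of the moduli space}
\label{sec:universality}

\subsection{Unipotent groups}
\label{subsec:proof_main}

\begin{proof}[Proof of Theorem \ref{teo:range}]
Let $d$ be given by Proposition \ref{pro:model} for $m=\nu+1$, and let $N=d+2$. We can assume that $N'$ is an integer. For each $n$ there are finitely many classes with $\beta_g\leq N'n$. If $n$ is large, then $c=n-m-4$ is not one of the values excluded in Proposition \ref{pro:model}, and Proposition \ref{pro:slice} applies. The composition $X\to\DD_{\leq d}\to\PP$ is the required family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
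Apply Theorem \ref{teo:range} with $\nu=2^{g-1}$ and $N'=N+1$. For $a\geq3$, set $n=2^{g-1}a$ and
\begin{equation}
\label{equ:classes}
 \beta_j=n(N+1-2^{-j})\quad(1\leq j<g),\qquad\beta_g=n(N+1-2^{1-g})+1 .
\end{equation}
These are infinitely many classes of genus $g$ that satisfy its hypotheses.
\end{proof}

\subsection{The converse}
\label{subsec:converse}
The next statement is implicit in the description of the changes of coordinates in \cite{Zariski,HH}.

\begin{pro}
\label{pro:converse}
Let $g\geq2$ and $o=\gcd(\beta_2-\beta_1,\dots,\beta_g-\beta_1)$. Then $\MM$ is the orbit space of an affine variety under a group $({\mathbb Z}/o{\mathbb Z})\ltimes U$, with $U$ unipotent. In particular the points of $\MM$ are closed.
\end{pro}

\begin{proof}
Consider the affine space of the jets $(t^n+\cdots,t^{\beta_1}+\cdots)$ in $\mathcal J$. Taking $x^{1/n}=t+\cdots$ as a new parameter is a polynomial retraction onto the parametrizations of the form \eqref{equ:param}, and it preserves analytic types. The preimage $\PP'$ of $\PP$ is affine, and its quotient by analytic conjugacy is $\MM$.

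Give $x$ and $y$ the weights $n$ and $\beta_1$. Let $U\subset\GA$ be the unipotent group of the pairs such that $\rho'(0)=1$ and $\phi$ changes $x$ and $y$ by terms of higher weight. Let $\C^*$ be the group of the pairs $((\varepsilon^nx,\varepsilon^{\beta_1}y),\varepsilon t)$. Both preserve $\PP'$. A comparison of leading terms shows that any element of $\GA$ carrying a point of $\PP'$ to another one belongs to $\C^*\ltimes U$. So $\MM=\PP'/(\C^*\ltimes U)$.

The Puiseux coefficient $a_{\beta_j}$ does not vanish on $\PP'$, so it is constant on the orbits of $U$. It has weight $\beta_1-\beta_j$ under $\C^*$. Hence some Laurent monomial $a$ in $a_{\beta_2},\dots,a_{\beta_g}$ is $U$-invariant of weight $o$. By Remark \ref{rem:fibre}, $\MM$ is the orbit space of $\{a=1\}$ under $({\mathbb Z}/o{\mathbb Z})\ltimes U$.
\end{proof}

Theorem \ref{teo:converse} follows from Proposition \ref{pro:converse} and the proof of Theorem \ref{teo:main}, since the classes \eqref{equ:classes} have $\beta_g=\beta_{g-1}+1$, and so $o=1$.

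\subsection{Arbitrary groups}
\label{subsec:general}
The next result, combined with Theorem \ref{teo:main}, implies Theorem \ref{teo:general}.

\begin{pro}
Let $G$ and $Y\subset{\mathbb P}(V)$ be as in Theorem \ref{teo:general}. There are a representation $X$ of a unipotent group $U$ and a subspace $S\subset X/U$, on which the scalars $\C^*$ act freely, such that $S/\C^*$ is homeomorphic to $Y/G$.
\end{pro}

\begin{proof}
The closures in ${\mathbb P}(V)$ of the $G$-orbits form a bounded family, so they have finitely many Hilbert polynomials. Choose $e$ such that all the subschemes with these Hilbert polynomials are $e$-regular \cite[Lecture 14]{Mumford}. Such a subscheme $Z$ is cut out by the space $I_e(Z)$ of its equations of degree $e$, and $I_e(Z)$ varies continuously on the Hilbert scheme. Let $E=\mathrm{Sym}^eV$. For $y\in Y$, let $L(y)\subset E$ be the annihilator of $I_e(\overline{Gy})$. It is the span of the powers $z^e$ with $[z]\in Gy$, and it determines the orbit $Gy$.

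Consider a sequence $(y_i)$ in $Y$ such that $L(y_i)$ converges to $L$ in a Grassmannian. We claim that, for $y\in Y$,
\begin{equation}
\label{equ:grass}
 Gy_i\to Gy\ \text{ in }Y/G\quad\Longleftrightarrow\quad L(y)\subset L .
\end{equation}
The left hand side means that the distance from $y$ to $Gy_i$ tends to $0$. In that case each point of $Gy$ is a limit of points of $Gy_i$, so $L(y)\subset L$. Conversely, suppose that $L(y)\subset L$ and that this distance is bounded below along a subsequence. The Hilbert scheme is compact, so we can assume that $\overline{Gy_i}$ converges to a subscheme $Z$. Then $L$ is the annihilator of $I_e(Z)$, and hence $y\in Z$. The universal family is flat over the Hilbert scheme, so its projection is open. Thus $y$ is a limit of points of $\overline{Gy_i}$, a contradiction.

Let $X=\bigwedge E$ be the exterior algebra. The unipotent group $U=1+\bigwedge^{>0}E^*$ acts on it by contraction. If $L\subset E$ has dimension $r$ and $0\neq w\in\bigwedge^rL$, the orbit of $w$ is $w+\bigwedge^{<r}L$. Let $S$ be the set of these orbits for $L=L(y)$, $y\in Y$. The scalars act freely on $S$. The quotient $S/\C^*$ is the subspace of $X/(\C^*\times U)$ formed by the orbits
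\[
 O(L)=\textstyle\bigwedge L\setminus\bigwedge^{<r}L,\qquad L=L(y).
\]
The orbit $O(L)$ is dense in $\bigwedge L$. So, if $L(y_i)$ converges to $L$, then $O(L(y_i))\to O(L(y))$ if and only if $L(y)\subset L$.

Both orbit spaces are first countable, and each sequence $L(y_i)$ has a subsequence that converges in a Grassmannian. By \eqref{equ:grass}, the bijection $Gy\mapsto O(L(y))$ is a homeomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCS} F. Cano, N. Corral and D. Senovilla-Sanz. Analytic semiroots for plane branches and singular foliations. \emph{Bull. Braz. Math. Soc. (N.S.)}, 54, 2023.

\bibitem{Delorme} C. Delorme. Sur les modules des singularit\'es des courbes planes. \emph{Bull. Soc. Math. France}, 106:417--446, 1978.

\bibitem{vdD} L. van den Dries. \emph{Tame topology and o-minimal structures}. Cambridge University Press, 1998.

\bibitem{Ebey} S. Ebey. The classification of singular points of algebraic curves. \emph{Trans. Amer. Math. Soc.}, 118:454--471, 1965.

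\bibitem{FR} P. Fortuny Ayuso and J. Rib\'on. Constructive solution of Zariski's moduli problem for plane branches. arXiv preprint, May 2024.

\bibitem{Genzmer} Y. Genzmer. Dimension of the moduli space of a germ of curve in $\C^2$. \emph{Int. Math. Res. Not.}, (5):3805--3859, 2022.

\bibitem{GHP} G.-M. Greuel, C. Hertling and G. Pfister. Moduli spaces of semiquasihomogeneous singularities with fixed principal part. \emph{J. Algebraic Geom.}, 6:169--199, 1997.

\bibitem{GP} G.-M. Greuel and G. Pfister. Geometric quotients of unipotent group actions. \emph{Proc. London Math. Soc. (3)}, 67:75--105, 1993.

\bibitem{HH} A. Hefez and M. E. Hernandes. The analytic classification of plane branches. \emph{Bull. Lond. Math. Soc.}, 43:289--298, 2011.

\bibitem{LP} O. A. Laudal and G. Pfister. \emph{Local moduli and singularities}. Lecture Notes in Math. 1310, Springer, 1988.

\bibitem{Mnev} N. E. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In \emph{Topology and geometry, Rohlin Seminar}, Lecture Notes in Math. 1346, pages 527--543. Springer, 1988.

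\bibitem{Mumford} D. Mumford. \emph{Lectures on curves on an algebraic surface}. Ann. of Math. Studies 59, Princeton University Press, 1966.

\bibitem{Nagata} M. Nagata. On the fourteenth problem of Hilbert. In \emph{Proc. Internat. Congress Math. 1958}, pages 459--462. Cambridge University Press, 1960.

\bibitem{Rosenlicht56} M. Rosenlicht. Some basic theorems on algebraic groups. \emph{Amer. J. Math.}, 78:401--443, 1956.

\bibitem{Rosenlicht61} M. Rosenlicht. On quotient varieties and the affine embedding of certain homogeneous spaces. \emph{Trans. Amer. Math. Soc.}, 101:211--223, 1961.

\bibitem{Serre} J.-P. Serre. \emph{Algebraic groups and class fields}. Graduate Texts in Math. 117, Springer, 1988.

\bibitem{Vakil} R. Vakil. Murphy's law in algebraic geometry: badly-behaved deformation spaces. \emph{Invent. Math.}, 164:569--590, 2006.

\bibitem{Zariski} O. Zariski. \emph{The moduli problem for plane branches}. With an appendix by B. Teissier. University Lecture Series 39, American Mathematical Society, 2006.

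\end{thebibliography}

\end{document}
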